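# A short proof of the D'Ambrosio–Mitidieri comparison and uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ambrosio and Mitidieri proved comparison and uniqueness, with no condition at infinity, for $-\operatorname{div}A(x,\nabla u)+|u|^{q-1}u=h$. We give a proof that uses one test function, Young's inequality and Hölder's inequality. It needs no Kato inequality, regularity theory or iteration. The idea is to lower the exponent of the nonlinearity instead of raising the integrability of the solution. We recover all four main results of their paper.

## 1. Statements and background

### Setting

We work on $\mathbb R^N$ with a Carnot group structure of homogeneous dimension $Q$. The symbols $\nabla$, $\operatorname{div}$ and $W^{1,\sigma}$ refer to the horizontal vector fields. Let $d$ be the Carnot–Carathéodory distance from the origin and let $B_R=\{d<R\}$. Besides mollification and the Sobolev chain and product rules, we use only the standard facts
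$$|\nabla d|\le 1,\qquad |B_R|=|B_1|R^Q .$$
In the Euclidean case, $d(x)=|x|$ and $Q=N$.

Put $g(t)=|t|^{q-1}t$. For a Carathéodory field $A$ and $h\in L^1_{\rm loc}$, consider
$$-\operatorname{div}A(x,\nabla u)+g(u)=h\quad\text{on }\mathbb R^N. \tag{1}$$
Fix $\sigma\in[1,\infty]$, with conjugate exponent $\sigma'$. Solutions of equations and inequalities are understood in the sense of distributions and are required to satisfy
$$u\in W^{1,\sigma}_{\rm loc}\cap L^q_{\rm loc},\qquad A(x,\nabla u)\in L^{\sigma'}_{\rm loc}.$$
The weak solutions of [DM] correspond to $\sigma=p$.

Let $p\ge1$. We call a pair of vectors $(F,\xi)$ **$p$-coercive with bound $b$** if
$$F\cdot\xi\ge0\quad\text{and}\quad |F|\le b\,(F\cdot\xi)^{1-1/p}.$$
For $p=1$ the second condition means $|F|\le b$. The two classes of operators in [DM] are as follows.

- $A$ is *weakly $p$-coercive* (W-$p$-C) if all pairs $(A(x,\xi),\xi)$ are $p$-coercive with a common bound.
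- $A$ is *monotone $p$-coercive* (M-$p$-C) if the same holds for all pairs $(A(x,\xi)-A(x,\xi'),\,\xi-\xi')$.

### Results

**Theorem 1.** Let $p\ge1$ and $q>p-1$.

**(a)** Suppose that $A$ is M-$p$-C and $q\ge1$. If
$$\operatorname{div}A(x,\nabla v)-g(v)\ \ge\ \operatorname{div}A(x,\nabla u)-g(u)\quad\text{on }\mathbb R^N, \tag{2}$$
then $v\le u$ a.e. In particular, (1) has at most one solution.

**(b)** Suppose that $A$ is W-$p$-C. Then every solution $v$ of (1) satisfies
$$\operatorname{ess\,inf}h\le g(v)\le\operatorname{ess\,sup}h\quad\text{a.e.} \tag{3}$$

The model operators are the $p$-Laplacian, with $A(\xi)=|\xi|^{p-2}\xi$ and $\sigma=p$, and the mean curvature operator, with $A(\xi)=\xi/\sqrt{1+|\xi|^2}$ and $\sigma=1$.

**Theorem 2.** In each of the following cases, (1) has at most one solution, and any solution satisfies (3).

1. The $p$-Laplacian, with $1<p\le2$, $q\ge1$ and $q>p-1$.
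2. The mean curvature operator, with any $q>0$.
3. The $p$-Laplacian, with $p>2$, $(Q-2)p<2Q$, $q>p-1$ and $h\in L^\infty$.
4. The $p$-Laplacian, with $p>2$ and $q>p-1$, among solutions satisfying $|\nabla u|=O(d^{\theta})$ at infinity for some $\theta<2/(p-2)$.

### Previous work

For the Laplacian and $q>1$, Brezis [B] proved existence and uniqueness of distributional solutions. Boccardo, Gallouët and Vázquez [BGV] proved existence for the $p$-Laplacian. Finn and Hwang [FH] proved comparison on unbounded domains for the capillarity equation, which is the mean curvature case with $q=1$. Related Liouville theorems are due to Farina and Serrin [FS]. A condition of M-$p$-C type appears, as $\alpha$-monotonicity, in work of Kurta [K].

Theorems 1 and 2 are due in substance to D'Ambrosio and Mitidieri. Theorem 1 corresponds to Theorem 4.1 of [DM] and its corollaries. The four cases of Theorem 2 contain, in order, Theorem 1.1, Theorem 1.2, Corollary 1.3 and Theorem 1.4 of [DM]. Expanded and published treatments are [DFMS] and [DM2]. More recently, Alías, Colombo and Rigoli obtained growth estimates for W-$p$-C operators on manifolds [ACR1] and comparison principles for $p=1$ [ACR2].

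The proof in [DM] tests (2) with $((v-u)^+)^t$ times a cutoff and obtains
$$\int_{B_R}((v-u)^+)^{q+t}\le C R^{\,Q-p(q+t)/(q-p+1)} . \tag{4}$$
It then takes $t$ large to make the exponent negative. The solutions need not be locally bounded, so this requires three preliminary results:

- a Kato-type inequality from another paper (Theorem 3.4 there);
- an energy estimate for arbitrary powers, proved by a two-parameter approximation (Theorem 3.1);
- a bootstrap giving $(v-u)^+\in L^r_{\rm loc}$ for every finite $r$ (Lemma 3.8).

### What is new

The exponent in (4) is also negative when $t=1$ and $q$ is close to $p-1$. We can always reduce to this case: on the set $\{v-u>\varepsilon\}$, the power $(v-u)^q$ dominates every smaller power, up to a constant. The ordinary energy test function therefore suffices, and all three preliminary results become unnecessary.

The tools are standard. High powers of a cutoff belong to the test function method of Mitidieri and Pohozaev [MP]. Testing on superlevel sets is classical and is used, for example, in [ACR1]. Our contribution is the short proof obtained by combining them with this reduction. We also replace the limiting argument of [DM, Appendix A], which shows that the $p$-Laplacian is M-$p$-C for $p\le2$, by a classical vector inequality applied to the inverse map.

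The proof gives somewhat more than [DM]. It allows $q=1$ when $1<p<2$. It also relaxes $(Q-1)p<2Q$ to $(Q-2)p<2Q$, and $\theta<1/(p-2)$ to $\theta<2/(p-2)$.

One correction is needed. Theorem 4.1 of [DM] also asserts comparison when $p=1$ and $0<q<1$. Its proof uses $g(v)-g(u)\ge c(v-u)^q$, which fails in that range. Section 4 shows that the assertion is false for general M-$1$-C operators. It is true for the mean curvature operator, as needed for [DM, Theorem 1.2], and we prove it there.

These comparisons refer to the text of [DM]. I have not had access to the full texts of [DFMS] and [DM2], and I claim no priority for the enlarged parameter ranges.

## 2. The proof

Let $F\in L^{\sigma'}_{\rm loc}$ and $f\in L^1_{\rm loc}$. The inequality $\operatorname{div}F\ge f$ means that
$$\int f\varphi\le-\int F\cdot\nabla\varphi \tag{5}$$
for all $0\le\varphi\in C_c^\infty$. It then holds, with both sides finite, for every compactly supported $0\le\varphi\in W^{1,\sigma}$ such that $f\varphi\ge0$. Indeed, mollification gives (5) for the bounded function $\min(\varphi,k)$. Now let $k\to\infty$, using monotone convergence on the left and dominated convergence on the right.

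**Lemma.** Let $p\ge1$, $q>p-1$ and $c,\varepsilon>0$. Let $w\in W^{1,\sigma}_{\rm loc}$, and let $\operatorname{div}F\ge f$ as above. Suppose that, a.e. on $\{w>\varepsilon\}$,
$$f\ge c\,w^q\quad\text{and}\quad (F,\nabla w)\text{ is $p$-coercive with bound } b,$$
where $b$ is a constant. Then $w\le\varepsilon$ a.e.

The same conclusion holds if $b\ge0$ is a measurable function such that, for some finite $m>p$,
$$\frac1p-\frac1m\ge\frac1{q+1}\qquad\text{and}\qquad \lim_{R\to\infty}R^{-m}\int_{B_{2R}\setminus B_R}b^m=0. \tag{6}$$

*Proof.* Since $q+1>p$, a constant $b$ satisfies (6) for every large $m$. So assume (6), and define $s$ by $1/s=1/p-1/m$. Then $p<s\le q+1$. Put
$$z=(w-\varepsilon)^+,\qquad \eta=\min\{1,(2-d/R)^+\},\qquad I=\int z^s\eta^m .$$
Where $z>0$ we have $w\ge\varepsilon$ and $w\ge z$. Hence
$$fz\ge\kappa z^s,\qquad \kappa=c\,\varepsilon^{q+1-s}. \tag{7}$$

Set $X=\eta^mF\cdot\nabla z\ge0$ and $Y=mb\,z\,\eta^{m/s}|\nabla\eta|$. Since $m(1-1/p)+m/s=m-1$, coercivity and Young's inequality give
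$$-F\cdot\nabla(z\eta^m)\ \le\ mz\eta^{m-1}|F||\nabla\eta|-X\ \le\ X^{1-1/p}Y-X\ \le\ Y^p .$$
Take $\varphi=z\eta^m$ in (5). By (7), $I$ is finite, and Hölder's inequality gives
$$\kappa I\ \le\ \int fz\eta^m\ \le\ \int Y^p\ \le\ m^p\,I^{p/s}\Big(\int b^m|\nabla\eta|^m\Big)^{p/m}.$$
Since $1-p/s=p/m$, it follows that
$$\int_{B_R}z^s\ \le\ I\ \le\ m^m\kappa^{-m/p}\,R^{-m}\int_{B_{2R}\setminus B_R}b^m\ \longrightarrow\ 0\qquad(R\to\infty).$$
Thus $z=0$ a.e. ∎

To check the hypotheses of the Lemma we use one classical inequality. Write $J_r(y)=|y|^{r-2}y$. For $r\ge2$,
$$(J_ry-J_ry')\cdot(y-y')\ \ge\ \tfrac12\max(|y|,|y'|)^{r-2}|y-y'|^2\ \ge\ 2^{1-r}|y-y'|^r. \tag{8}$$
Indeed, the left side equals
$$\tfrac12\big(|y|^{r-2}+|y'|^{r-2}\big)|y-y'|^2+\tfrac12\big(|y|^{r-2}-|y'|^{r-2}\big)\big(|y|^2-|y'|^2\big),$$
and the last term is nonnegative.

**Proof of Theorem 1(a).** Put
$$w=v-u,\qquad F=A(x,\nabla v)-A(x,\nabla u),\qquad f=g(v)-g(u). \tag{9}$$
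Then (2) says that $\operatorname{div}F\ge f$. By (8) with $r=q+1$, we have $f\ge2^{-q}w^q$ where $w>0$. The Lemma gives $w\le\varepsilon$ for every $\varepsilon>0$, so $v\le u$. Two solutions of (1) satisfy (2) in both orders, so they coincide. ∎

**Proof of Theorem 1(b).** For the upper bound we may assume that $\operatorname{ess\,sup}h=g(\mu)$ with $\mu\in\mathbb R$. Put
$$w=v-\mu,\qquad F=A(x,\nabla v),\qquad f=g(v)-g(\mu).$$
Then $\operatorname{div}F=g(v)-h\ge f$. For each $\varepsilon>0$, the function $(g(\mu+t)-g(\mu))/t^q$ is continuous and positive on $[\varepsilon,\infty)$ and tends to $1$ at infinity. It is therefore bounded below there by some $c>0$, and the Lemma gives $v\le\mu+\varepsilon$. The lower bound follows on replacing $(v,F,h)$ by $(-v,-F,-h)$. ∎

**Proof of Theorem 2: the bounds and case 1.** The $p$-Laplacian is W-$p$-C and the mean curvature operator is W-$1$-C, both with $b=1$. So Theorem 1(b) gives (3) in all four cases.

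Let $1<p\le2$. The inverse of $J_p$ is $J_{p'}$, and $p'\ge2$. Taking $r=p'$, $y=J_p\xi$ and $y'=J_p\xi'$ in (8) gives
$$(J_p\xi-J_p\xi')\cdot(\xi-\xi')\ge2^{1-p'}|J_p\xi-J_p\xi'|^{p'}.$$
Thus the $p$-Laplacian is M-$p$-C, and Theorem 1(a) applies. ∎

This completes the proof of the general comparison theorem and of [DM, Theorem 1.1]. The remaining sections treat the other three cases of Theorem 2.

## 3. The $p$-Laplacian with $p>2$

Let $u,v$ be two solutions. Use the notation (9), and put $M=\max(|\nabla u|,|\nabla v|)$. The mean value inequality and (8) give
$$|F|\le(p-1)M^{p-2}|\nabla w|,\qquad F\cdot\nabla w\ge\tfrac12M^{p-2}|\nabla w|^2 .$$
So $(F,\nabla w)$ is $2$-coercive with bound
$$b=\sqrt2\,(p-1)M^{(p-2)/2}.$$
Since $q>1$, we again have $f\ge2^{-q}w^q$ where $w>0$. It suffices to check (6) with $2$ in place of $p$. The Lemma then gives $v\le u$, and $u=v$ follows by symmetry.

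**Case 3.** By (3), $u$ and $v$ are bounded. Test the equation for $u$ with $u\eta^p$, where $\eta$ is the cutoff from the Lemma. This gives
$$\int|\nabla u|^p\eta^p\le p\int|u|\,|\nabla\eta|\,(\eta|\nabla u|)^{p-1}+\int|hu|\eta^p .$$
By Young's inequality, $\int_{B_R}|\nabla u|^p\le CR^Q$ for $R\ge1$. The same holds for $v$.

Take $m=2p/(p-2)$. Then $1/2-1/m=1/p>1/(q+1)$, and
$$\int_{B_{2R}}b^m=C\int_{B_{2R}}M^p\le C'R^Q .$$
The hypothesis $(Q-2)p<2Q$ says exactly that $m>Q$, so (6) holds. ∎

**Case 4.** Choose $\theta<2/(p-2)$ that works for both solutions. For large $R$,
$$R^{-m}\int_{B_{2R}\setminus B_R}b^m\le CR^{\,Q-m(1-\theta(p-2)/2)}.$$
Hence (6) holds for every large $m$. ∎

## 4. The mean curvature operator

The field $A(\xi)=\xi/\sqrt{1+|\xi|^2}$ is the gradient of a convex function and satisfies $|A|\le1$. It is therefore M-$1$-C, and Theorem 1(a) settles case 2 when $q\ge1$.

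For $q<1$, the difference $g(v)-g(u)$ can be small when $u$ and $v$ are large and of the same sign. We handle this by cutting off in the values of the solutions as well as in space.

**Proof of case 2 for $0<q<1$.** We show that (2) implies $v\le u$. Use the notation (9). Since $|A|\le1$ and $A(\xi)\cdot\xi\ge|\xi|-1$, we have
$$|F|\le2,\qquad F\cdot\nabla u\le1,\qquad -F\cdot\nabla v\le1 .$$
Hence the function $\rho=d+u^++(-v)^+$ satisfies $F\cdot\nabla\rho\le4$.

Fix $\varepsilon>0$ and $m>Q/q$. For $R\ge\varepsilon$, put
$$z=\min\{1,(w-\varepsilon)^+\},\qquad \zeta=(1-\rho/R)^+,\qquad I=\int z\zeta^m .$$
The function $z\zeta^m$ is bounded, belongs to $W^{1,1}$ and vanishes outside $B_R$. Since $F\cdot\nabla z\ge0$, inequality (5) gives
$$\int fz\zeta^m\le\frac{4m}{R}\int z\zeta^{m-1}.$$

Where $z\zeta>0$, the interval $[u,v]$ has length greater than $\varepsilon$. It meets $[-R,R]$, because $u<R$ and $v>-R$. It therefore contains an interval of length $\varepsilon$ lying in $[-2R,2R]$. Integrating $g'$ over that interval gives $f\ge q\varepsilon(2R)^{q-1}$. By Hölder's inequality and $z\le1$,
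$$I\le CR^{-q}\int z\zeta^{m-1}\le CR^{-q}I^{1-1/m}|B_R|^{1/m},$$
with $C$ independent of $R$. Thus $I\le C'R^{Q-qm}\to0$. Since $\zeta\uparrow1$ a.e. as $R\to\infty$, we get $z=0$ a.e. As $\varepsilon$ was arbitrary, $v\le u$. ∎

**The condition $q\ge1$ cannot be dropped from Theorem 1(a).** Let $N=p=1$ and $0<q<1$. Define
$$u=(1+x^2)^{2/(1-q)},\qquad v=u+1+\tfrac12x^2,$$
$$A(x,\xi)=\arctan\big(\xi-u'(x)\big)+\arctan u'(x).$$
The field $A$ is smooth, bounded and increasing in $\xi$, so it is M-$1$-C. It also satisfies $A(x,0)=0$. By the concavity of $t^q$,
$$g(v)-g(u)\le qu^{q-1}(v-u)\le\frac1{1+x^2}=\big(A(x,v')-A(x,u')\big)' .$$
So (2) holds, although $v>u$ everywhere. The only case of [DM, Theorem 4.1] not contained in Theorem 1(a) is therefore false as stated.
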